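\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\e}{{\rm e}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Test}{{\rm Test}}
\newcommand{\lip}{\mathop{\rm lip}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\probt}{\mathscr P_2(\X)}

\title{A short proof of the second order differentiation formula\\ on $\RCD$ spaces}
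\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Gigli--Tamanini formula for second derivatives along geodesics in $\RCD(K,N)$ spaces. In place of entropic interpolation, we apply the heat flow to the given $W_2$-geodesic and to its Kantorovich potentials, and we control the error by the duality gap of the regularized pair. The dimension plays no role, so the formula holds on all $\RCD(K,\infty)$ spaces.
\end{abstract}

\tableofcontents

\section{Main result and comments}

This note concerns the non-smooth version of the identity $(h\circ\gamma)''=\Hess(h)(\gamma',\gamma')$ for geodesics $\gamma$. Gigli and Tamanini established it on $\RCD(K,N)$ spaces with $N<\infty$; see \cite{GT18} for the announcement and \cite{GT21} for the proof. Here $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space \cite{AGS14b,AGMR} with $K\in\R$, a class which contains every $\RCD(K,N)$ space. As usual, $(\X,\sfd)$ is complete and separable, and $\mm$ has full support and is finite on bounded sets.

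Put $\e_t(\gamma):=\gamma_t$. A probability measure $\ppi$ on $C([0,1],\X)$ is an \emph{optimal geodesic test plan} if its marginals $\mu_t:=(\e_t)_*\ppi=\rho_t\mm$ have uniformly bounded densities and
\[
\iint_0^1|\dot\gamma_t|^2\,\d t\,\d\ppi(\gamma)=W_2^2(\mu_0,\mu_1).
\]
Then $\ppi$-a.e.\ curve is a constant speed geodesic, and $(\mu_t)$ is a $W_2$-geodesic. We call a function $\phi_t$ \emph{admissible} at time $t$ if $-(s-t)\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_s$ for some $s\in[0,1]\setminus\{t\}$.

As in \cite{GT21}, we take as known Gigli's first order formula. We need only its scalar form, see \cite[Proposition 5.15]{Gigli13} and \cite[Theorem 1.44]{GigliLN} (numbering of the arXiv versions).

\begin{Theorem}\label{thm:first}
Let $\ppi$ be an optimal geodesic test plan with bounded support and let $f\in W^{1,2}(\X)$. Then $t\mapsto\int f\,\d\mu_t$ belongs to $C^1([0,1])$, and for every $t\in[0,1]$ and every Lipschitz admissible $\phi_t$
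\[
\ddt\int f\,\d\mu_t=\int\la\nabla f,\nabla\phi_t\ra\,\d\mu_t.
\]
\end{Theorem}

For such a plan, every admissible function agrees $\mu_t$-a.e.\ with a Lipschitz one. Thus $\nabla\phi_t$ is always defined $\mu_t$-a.e., and it does not depend on the choice of $\phi_t$ (see Section \ref{se:pot}). With $H^{2,2}(\X)$ and the Hessian as in \cite{Gigli18}, the main result is the following.

\begin{Theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space and $\ppi$ an optimal geodesic test plan with bounded support. For every $h\in H^{2,2}(\X)$ the curve $t\mapsto h\circ\e_t$ belongs to $C^2([0,1],L^2(\ppi))$, and for every $t\in[0,1]$ and every admissible $\phi_t$
\[
\frac{\d^2}{\d t^2}(h\circ\e_t)=\Hess(h)(\nabla\phi_t,\nabla\phi_t)\circ\e_t.
\]
\end{Theorem}

We also obtain the two other formulations given in \cite{GT18}. The one that we prove first is for the Sobolev vector fields of \cite{Gigli18}.

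\begin{Theorem}\label{thm:vec}
Let $\X$ and $\ppi$ be as in Theorem \ref{thm:main}, and let $\phi_t$ be admissible at each time $t$. For every $Z\in H^{1,2}_C(T\X)$ the curve $t\mapsto\la Z,\nabla\phi_t\ra\circ\e_t$ belongs to $C^1([0,1],L^2(\ppi))$, and for every $t\in[0,1]$
\[
\ddt\big(\la Z,\nabla\phi_t\ra\circ\e_t\big)=\nabla Z(\nabla\phi_t,\nabla\phi_t)\circ\e_t.
\]
\end{Theorem}

\begin{Theorem}\label{thm:scalar}
Let $(\mu_t)$ be the $W_2$-geodesic between two probability measures with bounded densities and bounded supports in an $\RCD(K,\infty)$ space. For every $h\in H^{2,2}(\X)$ the function $t\mapsto\int h\,\d\mu_t$ belongs to $C^2([0,1])$, and for every $t\in[0,1]$ and every admissible $\phi_t$
\[
\frac{\d^2}{\d t^2}\int h\,\d\mu_t=\int\Hess(h)(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t.
\]
\end{Theorem}

Such a geodesic is unique and is induced by an optimal geodesic test plan with bounded support \cite{RS14}, so Theorem \ref{thm:scalar} is the integral of Theorem \ref{thm:main} with respect to $\ppi$.

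\bigskip

Some comments on the relation with earlier work:
\begin{itemize}
\item[-] For $N<\infty$ these theorems are due to Gigli and Tamanini, and theirs is the only earlier proof known to us. It solves the Schr\"odinger system, bounds the solutions through Hamilton's and Li--Yau's inequalities, proves their convergence, and differentiates the entropy twice along entropic interpolations. None of these steps is needed here. Of course, we do not recover their estimates on entropic interpolations, which have independent interest. We have not found the case $N=\infty$ in the literature.

\item[-] Two ideas are kept from that approach. One is to split the second derivative along a regular curve into a Hessian term and an acceleration term \cite{Gigli18,GT21}. The other is to pass from measures to plans by restricting $\ppi$ \cite{GT18}.

\item[-] Combining the Hopf--Lax formula with the Bakry--\'Emery estimate is the basis of Kuwada's duality \cite{Kuwada,AGS15}, and curves of measures are deformed by the heat flow in \cite{DS08,AGS15}. Extracting estimates from the near optimality of a perturbed optimizer is the `regularity via duality' method of Brenier \cite{Brenier} and Santambrogio \cite{Sant}. Our estimate \eqref{eq:gap} is especially close to those of Evans and Gomes \cite{EG01} for mollified solutions of Hamilton--Jacobi equations.

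\item[-] One-sided bounds on the Hessian are turned into convexity along geodesics, by a change of reference measure, in \cite{Ketterer,GKKO,Han} and in the recent preprint \cite{OAI}. Those results are inequalities under a scalar bound on the Hessian, and we do not use them.
\end{itemize}

\section{Proof of the main result}

\subsection{Strategy}

In the smooth case the formula follows from the two equations
\[
\partial_t\rho_t+\div(\rho_t\nabla\phi_t)=0,\qquad\qquad\partial_t\phi_t+\tfrac12|\nabla\phi_t|^2=0,
\]
by differentiating the second in the direction $Z$. To make this differentiation legitimate, we run the heat flow for a time $\eps$ on both $\rho_t$ and $\phi_t$. Each equation then acquires an error. The duality gap of the regularized pair controls both errors, and shows that they are $O(\eps^{1/2})$ in a weighted $L^2$ norm.

In the final computation one error is paired with the Hessian of the regularized potential, and the other with the logarithmic gradient of the regularized density. These two are $o(\eps^{-1/2})$ along a sequence, because the heat flow dissipates only a finite amount of Dirichlet energy and of entropy. So both products vanish in the limit.

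\subsection{Standard tools}

Besides Theorem \ref{thm:first} and Kantorovich duality \cite[Theorem 5.10]{Villani}, we use the following facts. We write $\|\cdot\|_2$ for the $L^2(\mm)$ norm of functions, vector fields and tensors.

\medskip
\noindent{\bf (a) Hopf--Lax formula} \cite[Section 3]{AGS14a}. Let $\phi_0$ be bounded and Lipschitz, and for $t>0$ put
\begin{equation}\label{eq:hl}
\phi_t(y):=\inf_{x\in\X}\Big\{\phi_0(x)+\frac{\sfd^2(x,y)}{2t}\Big\}.
\end{equation}
Then $(t,y)\mapsto\phi_t(y)$ is Lipschitz, and $\partial_t\phi_t(y)+\frac12(\lip\phi_t)^2(y)\leq0$ for every $y$ and a.e.\ $t$. Here $\lip$ is the local Lipschitz constant, and $|\nabla\phi_t|\leq\lip\phi_t$ holds $\mm$-a.e.

\medskip
\noindent{\bf (b) Heat flow on functions} \cite{AGS14b,AGMR}. The heat flow $\h_\eps=e^{\eps\Delta}$ is a self-adjoint, mass preserving Markov semigroup. It is a strongly continuous semigroup of contractions on $L^2$ and on $W^{1,2}$, and for $\eps>0$ it maps $L^2$ continuously into $D(\Delta)\subset W^{1,2}$. For $f\in W^{1,2}(\X)$,
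\begin{equation}\label{eq:be}
|\nabla\h_\eps f|^2\leq e^{-2K\eps}\,\h_\eps(|\nabla f|^2)\qquad\mm\text{-a.e.},
\end{equation}
and, by the spectral theorem,
\begin{equation}\label{eq:diss1}
\int_0^1\|\Delta\h_\eps f\|_2^2\,\d\eps\leq\tfrac12\|\nabla f\|_2^2.
\end{equation}

\medskip
\noindent{\bf (c) Heat flow on measures} \cite{AGS14a,AGS14b,AGMR}. The entropy $\Ent(\rho\mm):=\int\rho\log\rho\,\d\mm$ is bounded from below on bounded subsets of $(\probt,W_2)$. Let $\mu=\rho\mm$ and $\nu$ in $\probt$ have bounded densities. Then $\eps\mapsto\h_\eps\mu:=(\h_\eps\rho)\mm$ is continuous from $[0,\infty)$ to $\probt$, and $W_2(\h_\eps\mu,\h_\eps\nu)\leq e^{-K\eps}W_2(\mu,\nu)$. The evolution variational inequality reads
\begin{equation}\label{eq:evi}
W_2^2(\h_\eps\mu,\nu)-W_2^2(\mu,\nu)\leq\int_0^\eps\Big(2\,\Ent(\nu)-2\,\Ent(\h_r\mu)-KW_2^2(\h_r\mu,\nu)\Big)\,\d r,
\end{equation}
and the Fisher information $I(\sigma):=\int_{\{\sigma>0\}}|\nabla\sigma|^2/\sigma\,\d\mm$ satisfies
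\begin{equation}\label{eq:diss2}
\int_0^1I(\h_\eps\rho)\,\d\eps\leq\Ent(\mu)-\Ent(\h_1\mu).
\end{equation}

\medskip
\noindent{\bf (d) Second order calculus} \cite{Savare}, \cite[Sections 3.2--3.4]{Gigli18}. The space $\Test(\X)$ consists of the $f\in D(\Delta)$ which are bounded and Lipschitz and have $\Delta f\in W^{1,2}$. It contains $\h_\eps(L^2\cap L^\infty)$ for $\eps>0$, and it is contained in $H^{2,2}(\X)$. For $f\in\Test(\X)$,
\begin{equation}\label{eq:hess}
\|\Hess(f)\|_2^2\leq\|\Delta f\|_2^2-K\|\nabla f\|_2^2.
\end{equation}
If $h\in H^{2,2}(\X)$, then $\nabla h\in H^{1,2}_C(T\X)$ and $\nabla\nabla h=\Hess(h)$ is symmetric.

Call a vector field \emph{regular} if it is a finite sum of fields $\nabla f$ and $g\nabla f$ with $f,g\in\Test(\X)$. Regular fields are bounded, have divergence in $L^2$, and form a dense subspace of $H^{1,2}_C(T\X)$. Their tensor products span a dense subspace of $L^2(T^{\otimes2}\X)$. If $Y,Z$ are regular, then $\la Y,Z\ra\in W^{1,2}(\X)$, and for every vector field $V$
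\begin{equation}\label{eq:leib}
\la\nabla\la Y,Z\ra,V\ra=\nabla Y(V,Z)+\nabla Z(V,Y).
\end{equation}

\subsection{Choice of the potentials}\label{se:pot}

Fix $\ppi$ as in Theorem \ref{thm:main} and put $W:=W_2(\mu_0,\mu_1)$.

Let $\psi$ be a Kantorovich potential from $\mu$ to $\nu$, where both measures have bounded support, and let $\psi^c$ be its $c$-transform for $c=\sfd^2/2$. The function
\[
x\mapsto\inf_{y\in\supp\nu}\big\{\tfrac12\sfd^2(x,y)-\psi^c(y)\big\}
\]
equals $\psi$ $\mu$-a.e., is Lipschitz on bounded sets, and tends to $+\infty$ at infinity. Its minimum with a large constant $M$ is therefore a Lipschitz Kantorovich potential $\tilde\psi$, equal to $\psi$ $\mu$-a.e.\ and to $M$ outside a bounded set.

By locality of the gradient, we may thus take all admissible functions to be Lipschitz and constant outside a bounded set. If $\phi_t,\phi_t'$ are two of them, Theorem \ref{thm:first} with $f=\phi_t-\phi_t'+{\rm const}$ gives $\int|\nabla\phi_t-\nabla\phi'_t|^2\,\d\mu_t=0$. Hence it suffices to prove the theorems for one admissible family.

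Take $\mu=\mu_0$, $\nu=\mu_1$ and $\phi_0:=M-\tilde\psi$, and define $\phi_t$ by \eqref{eq:hl}. For $t\in(0,1)$ and $x,y,z\in\X$ we have
\begin{equation}\label{eq:sand}
\phi_1(z)-\frac{\sfd^2(y,z)}{2(1-t)}\ \leq\ \phi_t(y)\ \leq\ \phi_0(x)+\frac{\sfd^2(x,y)}{2t},
\end{equation}
where the first inequality comes from $\sfd^2(x,z)\leq\sfd^2(x,y)/t+\sfd^2(y,z)/(1-t)$. Since $-\phi_0$ is a Kantorovich potential with $c$-transform $\phi_1$, we have $\phi_1(\gamma_1)-\phi_0(\gamma_0)=\frac12\sfd^2(\gamma_0,\gamma_1)$ for $\ppi$-a.e.\ $\gamma$. For such $\gamma$, \emph{both inequalities in \eqref{eq:sand} are equalities at $(x,y,z)=(\gamma_0,\gamma_t,\gamma_1)$}.

In particular $t\phi_t=(-t\phi_0)^c$ is a Kantorovich potential from $\mu_t$ to $\mu_0$ for $t\in(0,1]$, so $\phi_t$ is admissible for every $t\in[0,1]$. Letting $y\to\gamma_t$ in \eqref{eq:sand} also gives $\lip\phi_t(\gamma_t)\leq\sfd(\gamma_0,\gamma_1)$. After integration in $\ppi$ we get, for $t\in(0,1)$,
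\begin{equation}\label{eq:cal}
\int\phi_t\,\d\mu_t=\int\phi_0\,\d\mu_0+\frac t2W^2,\qquad\qquad\int|\nabla\phi_t|^2\,\d\mu_t\leq W^2.
\end{equation}

From now on $C$ denotes constants independent of $t$ and of the parameter $\eps$ below. Since $0\leq\phi_t\leq\phi_0$, all the $\phi_t$ vanish outside one bounded set. By (a), the curve $t\mapsto\phi_t$ is then Lipschitz in $L^2$ and bounded in $W^{1,2}$, with $|\nabla\phi_t|\leq C$. Moreover, for a.e.\ $t$,
\begin{equation}\label{eq:hj}
-C\leq\partial_t\phi_t\leq-\tfrac12|\nabla\phi_t|^2\qquad\mm\text{-a.e.}
\end{equation}

\subsection{Heat regularization: definition}

For $\eps\in(0,1)$ put
\[
\rho^\eps_t:=\h_\eps\rho_t,\qquad\mu^\eps_t:=\rho^\eps_t\mm,\qquad\phi^\eps_t:=\h_\eps\phi_t,\qquad a^\eps_t:=\partial_t\phi^\eps_t+\tfrac12|\nabla\phi^\eps_t|^2.
\]
By (b) we have $\rho^\eps_t\leq C$ and $|\nabla\phi^\eps_t|\leq C$, and $t\mapsto\phi^\eps_t$ is a Lipschitz curve in $W^{1,2}$ with derivative $\h_\eps\partial_t\phi_t$. By (d) we have $\phi^\eps_t\in\Test(\X)$, and so $a^\eps_t\in W^{1,2}(\X)$ for a.e.\ $t$. From \eqref{eq:be} and \eqref{eq:hj},
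\begin{equation}\label{eq:a}
-C\leq a^\eps_t\leq\tfrac12(e^{-2K\eps}-1)\,\h_\eps(|\nabla\phi_t|^2)\leq C\eps.
\end{equation}

Next we define the velocity of $(\mu^\eps_t)$. For $t\in(0,1)$ and $f\in W^{1,2}(\X)$, \eqref{eq:cal} and \eqref{eq:be} give
\[
\Big|\int\la\nabla\h_\eps f,\nabla\phi_t\ra\,\d\mu_t\Big|\leq e^{-K\eps}\,W\,\|\nabla f\|_{L^2(\mu^\eps_t)}.
\]
By the Riesz theorem there is a unique vector field $v^\eps_t$ in the $L^2(\mu^\eps_t)$-closure of $\{\nabla f:f\in W^{1,2}(\X)\}$ such that
\begin{equation}\label{eq:v}
\int\la\nabla\h_\eps f,\nabla\phi_t\ra\,\d\mu_t=\int\la\nabla f,v^\eps_t\ra\,\d\mu^\eps_t\quad\forall f\in W^{1,2}(\X),\qquad\|v^\eps_t\|_{L^2(\mu^\eps_t)}\leq e^{-K\eps}W.
\end{equation}
The squared norm of a field $w$ in this closure is $\sup_f\int(2\la\nabla f,w\ra-|\nabla f|^2)\,\d\mu^\eps_t$, with $f$ in a countable dense subset of $W^{1,2}$. Hence the norms of $v^\eps_t$ and $v^\eps_t-\nabla\phi^\eps_t$ are measurable in $t$.

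\begin{Lemma}\label{le:chain}
Let $t\mapsto f_t$ be Lipschitz in $L^2$ and bounded in $W^{1,2}$. Then $t\mapsto\int f_t\,\d\mu^\eps_t$ is Lipschitz, and for a.e.\ $t$
\[
\ddt\int f_t\,\d\mu^\eps_t=\int\big(\partial_tf_t+\la\nabla f_t,v^\eps_t\ra\big)\,\d\mu^\eps_t.
\]
\end{Lemma}

\begin{proof}
Write
\[
\int f_s\,\d\mu^\eps_s-\int f_t\,\d\mu^\eps_t=\int\h_\eps(f_s-f_t)\,\rho_s\,\d\mm+\int\h_\eps f_t\,\d(\mu_s-\mu_t).
\]
Both terms are $O(|s-t|)$, the second by Theorem \ref{thm:first}. The curve $s\mapsto\rho_s$ is bounded in $L^2$, hence weakly continuous by the same theorem. At a time $t$ where $(f_t)$ is differentiable in $L^2$, divide by $s-t$ and let $s\to t$. The first term tends to $\int\partial_tf_t\,\d\mu^\eps_t$. The second tends to $\int\la\nabla f_t,v^\eps_t\ra\,\d\mu^\eps_t$ by Theorem \ref{thm:first} and \eqref{eq:v}.
\end{proof}

\subsection{Heat regularization: uniform control and convergence}

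Fix $0<t_0<t_1<1$; constants may now depend on these two times. The errors in the Hamilton--Jacobi equation and in the continuity equation are $a^\eps_t$ and $v^\eps_t-\nabla\phi^\eps_t$. The cost of one extra derivative is measured by
\[
F(\eps):=\int_0^1\Big(1+\|\Delta\phi^\eps_t\|_2^2+I(\rho^\eps_t)\Big)\,\d t.
\]

\begin{Proposition}\label{pr:bounds}
We have $\liminf_{\eps\downarrow0}\eps F(\eps)=0$, and for every $\eps\in(0,1)$
\begin{equation}\label{eq:gap}
\int_{t_0}^{t_1}\!\!\int\Big(|a^\eps_t|^2+|v^\eps_t-\nabla\phi^\eps_t|^2\Big)\,\d\mu^\eps_t\,\d t\leq C\eps.
\end{equation}
\end{Proposition}

\begin{proof}
By (c), the measures $\h_r\mu_t$ with $r\in[0,2]$ and $t\in[0,1]$ form a bounded subset of $\probt$. Their densities are uniformly bounded as well, so $|\Ent(\h_r\mu_t)|\leq C$. Then \eqref{eq:diss1}, \eqref{eq:diss2} and Tonelli's theorem give $\int_0^1F(\eps)\,\d\eps<\infty$. Since $1/\eps$ is not integrable near $0$, the first claim follows.

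For the second, let $t\in\{t_0,t_1\}$ and $\nu\in\probt$. Integrate the two inequalities in \eqref{eq:sand} against optimal plans from $\nu$ to $\mu_1$ and from $\mu_0$ to $\nu$, respectively. For $\nu=\mu_t$ we get equalities, and subtracting them yields
\[
-\frac{W_2^2(\nu,\mu_1)-W_2^2(\mu_t,\mu_1)}{2(1-t)}\leq\int\phi_t\,\d(\nu-\mu_t)\leq\frac{W_2^2(\nu,\mu_0)-W_2^2(\mu_t,\mu_0)}{2t}.
\]
Choose $\nu=\h_{2\eps}\mu_t$. Then $\int\phi_t\,\d\nu=\int\phi^\eps_t\,\d\mu^\eps_t$, and both numerators are at most $C\eps$ by \eqref{eq:evi}. Thus $|\int\phi^\eps_t\,\d\mu^\eps_t-\int\phi_t\,\d\mu_t|\leq C\eps$, and \eqref{eq:cal} gives
\begin{equation}\label{eq:bdry}
\int\phi^\eps_{t_1}\,\d\mu^\eps_{t_1}-\int\phi^\eps_{t_0}\,\d\mu^\eps_{t_0}\geq\frac{t_1-t_0}2W^2-C\eps.
\end{equation}
On the other hand, applying Lemma \ref{le:chain} and completing the square,
\[
\ddt\int\phi^\eps_t\,\d\mu^\eps_t=\int\Big(a^\eps_t-\tfrac12|v^\eps_t-\nabla\phi^\eps_t|^2+\tfrac12|v^\eps_t|^2\Big)\,\d\mu^\eps_t.
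\]
We integrate in $t$ and use \eqref{eq:bdry} and the bound in \eqref{eq:v} to find
\[
\int_{t_0}^{t_1}\!\!\int\Big(-a^\eps_t+\tfrac12|v^\eps_t-\nabla\phi^\eps_t|^2\Big)\,\d\mu^\eps_t\,\d t\leq\frac{t_1-t_0}2(e^{-2K\eps}-1)W^2+C\eps\leq C\eps.
\]
By \eqref{eq:a} we have $|a^\eps_t|\leq-a^\eps_t+C\eps$ and $|a^\eps_t|^2\leq C|a^\eps_t|$, so \eqref{eq:gap} follows.
\end{proof}

\begin{Proposition}\label{pr:limit}
For every regular vector field $Z$,
\begin{equation}\label{eq:int}
\int\la Z,\nabla\phi_{t_1}\ra\,\d\mu_{t_1}-\int\la Z,\nabla\phi_{t_0}\ra\,\d\mu_{t_0}=\int_{t_0}^{t_1}\!\!\int\nabla Z(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t\,\d t.
\end{equation}
\end{Proposition}

\begin{proof}
Here constants may also depend on $Z$. Put $g^\eps_t:=\la Z,\nabla\phi^\eps_t\ra$. By \eqref{eq:leib} and \eqref{eq:hess},
\begin{equation}\label{eq:g}
\|\nabla g^\eps_t\|_2\leq C\big(1+\|\Delta\phi^\eps_t\|_2\big).
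\end{equation}
For fixed $\eps$, the curve $t\mapsto g^\eps_t$ is therefore bounded in $W^{1,2}$. It is also Lipschitz in $L^2$, because $t\mapsto\phi^\eps_t$ is Lipschitz in $W^{1,2}$. By \eqref{eq:leib} and the symmetry of the Hessian,
\[
\begin{split}
\partial_tg^\eps_t+\la\nabla g^\eps_t,\nabla\phi^\eps_t\ra
&=\la Z,\nabla\partial_t\phi^\eps_t\ra+\Hess(\phi^\eps_t)(Z,\nabla\phi^\eps_t)+\nabla Z(\nabla\phi^\eps_t,\nabla\phi^\eps_t)\\
&=\la Z,\nabla a^\eps_t\ra+\nabla Z(\nabla\phi^\eps_t,\nabla\phi^\eps_t).
\end{split}
\]
Hence Lemma \ref{le:chain} gives
\begin{equation}\label{eq:approx}
\int g^\eps_{t_1}\,\d\mu^\eps_{t_1}-\int g^\eps_{t_0}\,\d\mu^\eps_{t_0}=\int_{t_0}^{t_1}\!\!\int\nabla Z(\nabla\phi^\eps_t,\nabla\phi^\eps_t)\,\d\mu^\eps_t\,\d t+\int_{t_0}^{t_1}R^\eps_t\,\d t,
\end{equation}
where
\[
R^\eps_t:=\int\la Z,\nabla a^\eps_t\ra\,\d\mu^\eps_t+\int\la\nabla g^\eps_t,v^\eps_t-\nabla\phi^\eps_t\ra\,\d\mu^\eps_t.
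\]
Both $a^\eps_t$ and $\rho^\eps_t$ lie in $W^{1,2}\cap L^\infty$, so we may integrate the first term by parts. Since $\nabla\rho^\eps_t=0$ a.e.\ on $\{\rho^\eps_t=0\}$, we obtain
\[
\Big|\int\la Z,\nabla a^\eps_t\ra\,\d\mu^\eps_t\Big|
=\Big|\int a^\eps_t\big(\rho^\eps_t\div Z+\la Z,\nabla\rho^\eps_t\ra\big)\,\d\mm\Big|
\leq C\,\|a^\eps_t\|_{L^2(\mu^\eps_t)}\big(1+I(\rho^\eps_t)^{1/2}\big).
\]
By \eqref{eq:g} and $\rho^\eps_t\leq C$, the absolute value of the second term is at most
\[
C\,\|v^\eps_t-\nabla\phi^\eps_t\|_{L^2(\mu^\eps_t)}\big(1+\|\Delta\phi^\eps_t\|_2\big).
\]
The Cauchy--Schwarz inequality in $t$ and \eqref{eq:gap} now yield
\[
\int_{t_0}^{t_1}|R^\eps_t|\,\d t\leq C\sqrt{\eps F(\eps)},
\]
which tends to $0$ along some sequence $\eps_n\downarrow0$ by Proposition \ref{pr:bounds}.

For each $t$ we have $\rho^\eps_t\to\rho_t$ and $\nabla\phi^\eps_t\to\nabla\phi_t$ in $L^2$ as $\eps\downarrow0$, with $L^2$ and $L^\infty$ bounds uniform in $t$ and $\eps$. So $\rho^\eps_t\nabla\phi^\eps_t\to\rho_t\nabla\phi_t$ and $\rho^\eps_t\nabla\phi^\eps_t\otimes\nabla\phi^\eps_t\to\rho_t\nabla\phi_t\otimes\nabla\phi_t$ in $L^2$, with uniformly bounded norms. Letting $\eps=\eps_n\downarrow0$ in \eqref{eq:approx}, with dominated convergence in $t$, we get \eqref{eq:int}.
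\end{proof}

\subsection{From measures to plans}

\begin{proof}[Proof of Theorems \ref{thm:vec} and \ref{thm:main}]
For $t\in[0,1]$, $Z\in L^2(T\X)$ and $T\in L^2(T^{\otimes2}\X)$ put
\[
A_t(Z):=\la Z,\nabla\phi_t\ra\circ\e_t,\qquad\qquad B_t(T):=T(\nabla\phi_t,\nabla\phi_t)\circ\e_t.
\]
Since $\rho_t\leq C$ and $|\nabla\phi_t|\leq C$, the linear maps $A_t,B_t$ take values in $L^2(\ppi)$ and have norms bounded uniformly in $t$.

If $\Gamma$ is a Borel set of curves with $\ppi(\Gamma)>0$, then $\ppi_\Gamma:=\ppi(\Gamma)^{-1}\ppi|_\Gamma$ is again an optimal geodesic test plan with bounded support, and $-\phi_0$ is a Kantorovich potential between its endpoints. So Theorem \ref{thm:first} and Proposition \ref{pr:limit} apply to $\ppi_\Gamma$ with the same functions $\phi_t$. Indicator functions span a dense subspace of $L^2(\ppi)$. Hence, for regular $Z$ and $0<t_0<t_1<1$,
\begin{equation}\label{eq:weak}
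\int\eta\,\big(A_{t_1}(Z)-A_{t_0}(Z)\big)\,\d\ppi=\int_{t_0}^{t_1}\!\!\int\eta\,B_t(\nabla Z)\,\d\ppi\,\d t\qquad\forall\eta\in L^2(\ppi).
\end{equation}
In particular $t\mapsto A_t(Z)\in L^2(\ppi)$ is Lipschitz on $(0,1)$.

We now check continuity on the closed interval. Let $f,g\in\Test(\X)$. Theorem \ref{thm:first} for the plans $\ppi_\Gamma$ shows that $t\mapsto A_t(\nabla f)$ is weakly continuous on $[0,1]$, so it is Lipschitz on $[0,1]$. As $g$ is bounded and continuous, $A_t(g\nabla f)=(g\circ\e_t)A_t(\nabla f)$ is continuous on $[0,1]$ too. Thus for regular $Y,Z$ the curves $A_t(Y)$ and $A_t(Z)$ are continuous in $L^2(\ppi)$ and bounded in $L^\infty(\ppi)$, and their product $B_t(Y\otimes Z)$ is continuous in $L^2(\ppi)$. By density, $t\mapsto B_t(T)$ is continuous on $[0,1]$ for every $T\in L^2(T^{\otimes2}\X)$.

It follows from \eqref{eq:weak} that, for regular $Z$,
\[
A_t(Z)-A_0(Z)=\int_0^tB_r(\nabla Z)\,\d r\qquad\text{in }L^2(\ppi),\quad\forall t\in[0,1].
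\]
Both sides are continuous in $Z$ for the $H^{1,2}_C$ norm, so the identity holds for every $Z\in H^{1,2}_C(T\X)$. The integrand is continuous in $r$, and Theorem \ref{thm:vec} is proved.

Finally, let $h\in H^{2,2}(\X)$. By Theorem \ref{thm:vec} with $Z=\nabla h$, the curve $t\mapsto A_t(\nabla h)$ is $C^1$ on $[0,1]$ with derivative $B_t(\Hess(h))$. Theorem \ref{thm:first} for the plans $\ppi_\Gamma$ gives
\[
h\circ\e_t-h\circ\e_0=\int_0^tA_r(\nabla h)\,\d r\qquad\text{in }L^2(\ppi),
\]
and Theorem \ref{thm:main} follows.
\end{proof}

\end{document}
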